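\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}

\title[The degree of a singularity and its condition number]{How does the degree of a singularity grow with its condition number?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a map $f$ of class $C^{r+s}$, $s\geq 2$, on a disk in $\R^n$, whose $r$-th jet is transverse to a semialgebraic set $W$. Let $\kappa$ be the norm of $f$ divided by its distance from the discriminant. Lerario and Stecconi proved, for $s=2$, that the singularity $j^rf^{-1}(W)$ is isotopic to that of a polynomial map of degree $O(\kappa)$. We lower this degree to
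\[O(\kappa^{\theta+\e}),\qquad \theta=\max\left\{\frac1s,\frac{n-1}{n(s-1)}\right\},\]
for every $W$ which is invariant under changes of coordinates, as in the case of zero sets, systems of inequalities and critical loci. For arbitrary $W$ the same bound holds after an algebraic change of coordinates of the same degree.

The exponent is optimal for $s\geq n$, and is always within $4/(n(s-1)^2)$ of the optimal one. In particular, for $s=2$ and $n\ge2$ the optimal exponent lies between $1-5/n$ and $1-1/n$. We also prove the sharp bound $O(\kappa^{n/s})$ for the Betti numbers of the singularity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Polynomial approximation with sublinear degree}
The subject of this paper is the following question: what degree does a polynomial map need in order to reproduce, up to isotopy, a singularity of a given smooth map?

Let $D\subset\R^n$ be the closed unit disk and let $W\subseteq J^r(\R^n,\R^k)$ be a closed semialgebraic set of jets, with a fixed semialgebraic Whitney stratification. The \emph{type--$W$ singularity} of $f:D\to\R^k$ is
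\[Z_W(f)=\{x\in D\,|\,j^rf(x)\in W\}.\]
We write $j^rf\pitchfork W$ if $j^rf$ and its restriction to $\de D$ are transverse to every stratum. The maps without this property form the \emph{discriminant} $\Delta_W\subset C^{r+1}(D,\R^k)$. Two maps are \emph{rigidly isotopic} if they lie in the same component of its complement. If two maps $f,g$ of class $C^{r+2}$ are rigidly isotopic, then by Thom's Isotopy Lemma \cite{Mather} an isotopy of $D$ carries one singularity to the other.\footnote{The isotopy consists of diffeomorphisms if $W$ is a smooth submanifold, and of homeomorphisms in general. The proof in \cite{LS}, like ours, produces a rigid isotopy.} We denote this by $(D,Z_W(f))\sim(D,Z_W(g))$. The \emph{condition number} of $f$ is
\[\kappa^{(\ell)}_W(f)=\max\left\{2,\frac{\|f\|_{C^\ell(D,\R^k)}}{\mathrm{dist}_{C^{r+1}}(f,\Delta_W)}\right\}.\]

Lerario and Stecconi \cite[Theorem 1]{LS} proved that $(D,Z_W(f))\sim(D,Z_W(p))$ for a polynomial map $p$ of degree $O(\kappa_W^{(r+2)}(f))$. They approximate $f$ in the $C^{r+1}$ norm. For maps of class $C^{r+s}$ their argument gives the degree $O(\kappa^{(r+s)}_W(f)^{1/(s-1)})$, and we know of no better bound in the literature. We will replace the exponent $1/(s-1)$ with
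\[\theta(n,s)=\max\left\{\frac1s,\frac{n-1}{n(s-1)}\right\},\]
which is strictly smaller for all $n\geq1$ and $s\geq2$, and equals $1/s$ when $s\geq n$.

Following \cite{LS2}, we call $W$ \emph{intrinsic} if it is invariant under changes of coordinates: for every local diffeomorphism $\psi$ of $\R^n$ and every map $g$, we have $j^r(g\circ\psi)(x)\in W$ if and only if $j^rg(\psi(x))\in W$. Zero sets, systems of inequalities and critical points of functions and of maps, which are the motivating examples of \cite{LS}, are all defined by intrinsic sets. An \emph{algebraic diffeomorphism of degree at most $d$} is a diffeomorphism of $D$ of the form $P/\sqrt Q$, where $P:\R^n\to\R^n$ and $Q:\R^n\to\R$ are polynomial of degree at most $d$ and $Q>0$ on $D$.

\begin{theorem}\label{thm:main}
Let $W\subseteq J^r(\R^n,\R^k)$ be closed and semialgebraic, let $s\geq2$ be an integer and let $\e>0$. There is $c_1=c_1(W,s,\e)$ with the following property. For every $f\in C^{r+s}(D,\R^k)$ with $j^rf\pitchfork W$ there are a polynomial map $p$ and an algebraic diffeomorphism $\f$ of $D$ isotopic to the identity, both of degree at most
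\begin{equation}\label{eq:main}
c_1\cdot\kappa_W^{(r+s)}(f)^{\theta(n,s)+\e},
\end{equation}
such that $p\circ\f^{-1}$ is rigidly isotopic to $f$. In particular:
\begin{enumerate}
\item if $W$ is intrinsic, then $(D,Z_W(f))\sim(D,Z_W(p))$;
\item for every $W$, the set $Z_W(f)$ is isotopic in $D$ to a semialgebraic set described by at most $c_1$ polynomials of degree at most \eqref{eq:main}.
\end{enumerate}
\end{theorem}

With the regularity assumed in \cite{LS}, that is $s=2$, and for $n\geq2$, the degree drops from $O(\kappa)$ to $O(\kappa^{1-1/n+\e})$. For plane curves it drops to $O(\kappa^{1/2+\e})$. Unlike the constant in \cite{LS}, our constant depends on $W$.

The polynomial $p$ is not an approximation of $f$. We first add to $f$ a small random polynomial of degree $r$. By a variant of Yomdin's quantitative Sard theorem \cite{Yomdin83}, the resulting map needs to be resolved at a fine scale only on a small part of the disk. Polynomial approximation cannot exploit this directly. We therefore construct a diffeomorphism of $D$ which enlarges that part, so that the required scale becomes uniform (Proposition \ref{prop:spread}). This is the main step. Its recursive allocation of volume is in the spirit of the layout algorithms for circuits, such as \cite{Valiant}.

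\subsection{What is the optimal exponent?}
Counting connected components shows that the exponent cannot be smaller than $1/s$. One might hope that $1/s$ is always the answer, and in particular that the degree $O(\sqrt\kappa)$ suffices in \cite{LS}. This is false in high dimension. Set
\[\theta_-(n,s)=\max\left\{\frac1s,\frac{n-1}{n(s-1)}-\frac4{n(s-1)^2}\right\}.\]

\begin{theorem}\label{thm:lower}
For all $n\geq1$ and $s\geq2$ there are a closed semialgebraic set $S$ in some $\R^k$, a constant $c_2$, and smooth maps $f_i:D\to\R^k$ transverse to the intrinsic set $W=\R^n\times S\subset J^0(\R^n,\R^k)$, such that $\kappa_i=\kappa_W^{(s)}(f_i)\to\infty$ and the following holds. If $p$ is a polynomial map and $Z_W(p)$ is homeomorphic to $Z_W(f_i)$, then
\[\deg(p)\geq\frac{\kappa_i^{\theta_-(n,s)}}{(\log\kappa_i)^{c_2}}.\]
\end{theorem}

Thus the infimum of the exponents that are valid for all intrinsic $W$ is exactly $1/s$ when $s\geq n$. It is strictly larger than $1/s$ when $n\geq11$ and $s\leq n-5$. For $s=2$ and $n\geq 2$ it belongs to $[1-5/n,1-1/n]$.

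Three questions remain open: the exact exponent for $s<n$, whether $\e$ can be removed from \eqref{eq:main}, and whether $\f$ can be dispensed with when $W$ is not intrinsic.

To prove Theorem \ref{thm:lower} we produce more topological types than polynomials of low degree can realize. Polynomial types are counted through a discriminant, as in \cite{OK} and \cite{LS}. Our examples are distinguished by Reidemeister torsion, which is used for related counting problems in \cite{LW}.

\subsection{Betti numbers and isotopy classes}
Betti numbers do not detect the difference between $\theta_-$ and $1/s$. They always behave as if the degree were $\kappa^{1/s}$. We denote their sum, with coefficients in $\Z/2$, by $b$.

\begin{theorem}\label{thm:betti}
For every closed semialgebraic $W\subseteq J^r(\R^n,\R^k)$ and every $s\geq2$ there is $c_3=c_3(W,s)$ such that, for all $f\in C^{r+s}(D,\R^k)$ with $j^rf\pitchfork W$,
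\[b(Z_W(f))\leq c_3\cdot\kappa_W^{(r+s)}(f)^{n/s}.\]
This order is attained by hypersurfaces.
\end{theorem}

For $s=2$ this is the square root of the bound in \cite[Corollary 2]{LS}. For regular fibers of maps, estimates of this kind go back to Yomdin \cite{Yomdin85}. For bounds in terms of $C^{r+1}$ data see \cite[Theorem 3]{LS} and \cite{BLT}. Our proof extends the semicontinuity principle of \cite{LS2} to singular $W$.

Finally, Theorem \ref{thm:main} limits the number of singularities with a given condition number.

\begin{corollary}\label{cor:count}
For every $W$, $s$ and $\e$ as in Theorem \ref{thm:main} there is $c_4$ such that the maps with $\kappa_W^{(r+s)}(f)\leq\kappa$ fall into at most $\exp(c_4\kappa^{n\theta(n,s)+\e})$ rigid isotopy classes.
\end{corollary}

For hypersurfaces with $s=2$ and $n\geq 2$ this gives $\exp(c_4\kappa^{n-1+\e})$ classes, where \cite{LS} gives $\exp(O(\kappa^{n+1}\log\kappa))$.

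\section{Preliminaries}
\subsection{Polynomials}
We write $|\nabla^ag|$ for the operator norm of the $a$-th derivative of $g$. The letters $C,c$ denote positive constants, independent of $f$, which may change from line to line. We use the following version of Jackson's theorem.

\begin{theorem}[{\cite[Theorem 2]{BBL}}]\label{thm:bbl}
For every $g\in C^m(D,\R^k)$ and $d\geq1$ there is a polynomial map $p$ of degree at most $d$ such that $\|g-p\|_{C^a}\leq C_m\,d^{a-m}\|g\|_{C^m}$ for all $a\leq\min\{m,d\}$. The constant $C_m$ depends only on $m,n,k$.
\end{theorem}

By \cite[Theorem 1]{Basu}, a closed subset of $\R^n$ described by a bounded number of non-strict polynomial inequalities of degree at most $d$ has total Betti number $O(d^n)$. Hence
\begin{equation}\label{eq:basu}
b(Z_W(p))\leq C(W)\,d^n\quad\text{if }\deg(p)\leq d.
\end{equation}
We also need a standard count in which the number of variables is large.

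\begin{lemma}\label{lem:count}
For every $a$ there is $C$ with the following property. If $\Omega\subseteq\R^M$ is defined by a first order formula with at most $a$ quantifiers and at most $a$ polynomials, of degree at most $d$, then $\Omega$ has at most $(2d)^{CM}$ connected components.
\end{lemma}
\begin{proof}
Eliminate the quantified variables by the projection step of cylindrical decomposition \cite[Chapters 5 and 11]{BPR}. Each of the at most $a$ steps increases the number and the degrees of the polynomials polynomially. We obtain $(2d)^{C}$ polynomials on $\R^M$ of degree at most $(2d)^C$, such that $\Omega$ is a union of connected components of the realizations of their sign conditions. Now $N$ polynomials of degree at most $N$ on $\R^M$ determine at most $(CN^2)^M$ such components \cite[Chapter 7]{BPR}.
\end{proof}

\subsection{Quantitative transversality}\label{sec:qt}
A map $u$ is \emph{not transverse at} $x\in D$ if $\xi=j^ru(x)$ lies in a stratum $W_i$ and
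\begin{equation}\label{eq:space}
T_\xi W_i+d_x(j^ru)(V_x)
\end{equation}
is a proper subspace of the tangent space to $J^r(\R^n,\R^k)$. Here $V_x=\R^n$ for interior points and $V_x=T_x\de D$ for boundary points. This condition on $j^{r+1}u(x)$ is semialgebraic, and it is closed by Whitney's condition (a). The discriminant consists of the maps that satisfy it at some point.

Fix $f$ as in Theorem \ref{thm:main} and put
\[\ell=r+s,\qquad\delta=\mathrm{dist}_{C^{r+1}}(f,\Delta_W),\qquad\kappa=\kappa_W^{(\ell)}(f),\qquad\theta=\theta(n,s).\]
If $\Delta_W$ is empty then $f$ is rigidly isotopic to $0$ and there is nothing to prove, so we assume $\delta<\infty$. Then $\|f\|_{C^\ell}\leq\kappa\delta$.

Let $\mathcal P\simeq\R^M$ be the space of polynomial maps $\R^n\to\R^k$ of degree at most $r$, with a euclidean norm which dominates the $C^{r+1}$ norm. Let $\mathcal B\subset\mathcal P$ be the closed ball of radius $\delta/2$ about the origin, with the uniform probability measure. For $q\in\mathcal B$ the map $f+q$ is rigidly isotopic to $f$ and has distance at least $\delta/2$ from $\Delta_W$.

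\begin{definition}
Let $0<t\leq1$. A map $u$ is \emph{$t$-close} to $f+q$ at $x$ if
\[|\de^\alpha(u-f-q)(x)|\leq\kappa\delta\,t^{\ell-|\alpha|}\quad\text{for all }|\alpha|\leq r+1.\]
We say that $f+q$ is \emph{$t$-degenerate} at $x$ if some such $u$ is not transverse at $x$. The \emph{scale} of $f+q$ is the function $h_q:D\to(0,1]$ given by
\[h_q(x)=\min\Big\{1,\ \inf\big\{t+|x-x'|\ \big|\ f+q\text{ is $t$-degenerate at }x'\in D\big\}\Big\}.\]
\end{definition}

\begin{lemma}\label{lem:scale}
The function $h_q(x)$ is $1$-Lipschitz in $x$, lower semicontinuous in $q$, and satisfies $h_q\geq c\kappa^{-1/(s-1)}$. If $u$ is $\frac12h_q(x)$-close to $f+q$ at every $x\in D$, then $u$ is rigidly isotopic to $f$.
\end{lemma}
\begin{proof}
If $f+q$ is $t$-degenerate at a point, then adding a polynomial of degree $r+1$ and norm at most $C\kappa\delta t^{s-1}$ moves it into $\Delta_W$. Thus $C\kappa t^{s-1}\geq1/2$, which gives the lower bound. The degenerate triples $(q,x',t)$ form a compact set, which gives the semicontinuity. The Lipschitz property is clear. Finally, $f+q$ is not $\frac12h_q(x)$-degenerate at $x$, so the segment from $f+q$ to $u$ misses $\Delta_W$.
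\end{proof}

The next statement is the form of the quantitative Sard theorem that we need.

\begin{proposition}\label{prop:sard}
For all $x\in D$ and $t>0$ we have $\PP\{h_q(x)\leq t\}\leq C\kappa t^s$. Consequently,
\begin{equation}\label{eq:prob}
\PP\{h_q(x)\leq t\}\leq(C\kappa^\theta t)^n.
\end{equation}
\end{proposition}
\begin{proof}
For the first claim we may assume that $\kappa t^s$ is smaller than a constant of our choice. Let $f_x$ be the Taylor polynomial of order $\ell-1$ of $f$ at $x$. For a polynomial map $a$ of degree at most $r+1$, put
\[e_a(z)=\kappa\delta\,t^\ell a\big((z-x)/t\big).\]
If $h_q(x)\leq t$, then $f+q$ is $t$-degenerate at some $x'\in D$ with $|x'-x|\leq t$. Moreover $|\de^\alpha(f-f_x)(x')|\leq C\kappa\delta t^{\ell-|\alpha|}$. So $q$ belongs to the set $\Lambda\subseteq\mathcal B$ defined by the condition
\[\exists\,x'\in D,\ \exists\,a:\quad|x'-x|\leq t,\quad|a|\leq C,\quad f_x+q+e_a\text{ is not transverse at }x'.\]
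This condition is semialgebraic jointly in $q$ and in the parameters $f_x,x,t,\kappa,\delta$. By definable choice \cite[Chapter 3]{Coste} we can select $x'(q)$ and $a(q)$ semialgebraically in all these variables. Then every line in $\mathcal P$ meets $\Lambda$ in at most $C(W,s)$ points and intervals on which each coordinate of $a$ is smooth and monotone. Since $|a|\leq C$, Fubini's theorem gives
\begin{equation}\label{eq:bv}
\int_\Lambda|\nabla a(q)|\,dq\leq C\delta^{M-1}.
\end{equation}

Almost every $q\in\Lambda$ has an open neighborhood contained in $\Lambda$ on which $x'$ and $a$ are smooth, $x'$ stays in $\mathrm{int}(D)$ or stays in $\de D$, and the jet
\[\xi(q)=j^r(f_x+q+e_{a(q)})(x'(q))\]
stays in one stratum $W_i$. Differentiating $\xi$, we see that the space \eqref{eq:space}, formed for $f_x+q+e_a$ at $x'$, contains the image of the linear map
\begin{equation}\label{eq:lin}
\mathcal P\to J^r_{x'}(\R^n,\R^k),\qquad v\mapsto j^r\big(v+e_{\nabla a(q)v}\big)(x').
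\end{equation}
Here we regard $J^r_{x'}$ as the space of vertical tangent vectors.

We claim that \eqref{eq:lin} is not onto. Otherwise $V_{x'}$ and the projection of $T_\xi W_i$ to $\R^n$ do not span $\R^n$, so \emph{every} map with $r$-jet $\xi$ belongs to $\Delta_W$. One such map is obtained by adding to $f+q$ an element of $\mathcal P$ of norm at most $C\kappa\delta t^s<\delta/2$, which is a contradiction.

The two spaces in \eqref{eq:lin} have the same dimension, so the kernel contains a unit vector $v$. Therefore
\[c\leq|j^rv(x')|=|j^re_{\nabla a(q)v}(x')|\leq C\kappa\delta t^s|\nabla a(q)|.\]
Integrating and using \eqref{eq:bv} we get $\mathrm{vol}(\Lambda)\leq C\kappa t^s\delta^M$. This is the first claim.

If $s\geq n$, then \eqref{eq:prob} follows from $\min\{1,\kappa t^s\}\leq(\kappa t^s)^{n/s}$. If $s<n$, then by Lemma \ref{lem:scale} we may assume $t\geq c\kappa^{-1/(s-1)}$, and in that case $\kappa t^s=\kappa t^{s-n}t^n\leq C\kappa^{(n-1)/(s-1)}t^n$.
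\end{proof}

\section{Making the scale uniform}
In this section we prove the following result, which does not involve $W$.

\begin{proposition}\label{prop:spread}
Given $n$ and $\e>0$, there are constants $A$ and $C_m$, $m\geq0$, with the following property. Let $\lambda\geq1$ and $T\geq2$, and let $h:D\to[1/T,1]$ be a random $1$-Lipschitz function such that
\[\PP\{h(x)\leq t\}\leq(\lambda t)^n\quad\text{for all }x\in D,\ t>0.\]
Then with positive probability there is a smooth diffeomorphism $\Phi$ of $D$, isotopic to the identity, such that $|\nabla\Phi^{-1}|\leq T^A$ and such that, for every $m$ and every $g\in C^m(D,\R)$,
\[|\nabla^ag|\leq h^{-a}\ \text{ for }0\leq a\leq m\quad\Longrightarrow\quad\|g\circ\Phi\|_{C^m}\leq C_m(\lambda T^\e)^m.\]
\end{proposition}

The map $\Phi$ will be a composition with one factor for each scale. Each factor may have a large distortion. The construction ensures that any given point meets only a bounded number of factors that are not affine near it.

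\subsection{One scale}
Let $H=\{z\in\R^n\,|\,z_n\geq0\}$. Fix an integer $K\geq33\sqrt n$ and put $l_j=K^{-j}$ for $j\in\Z$. In this section constants may depend on $n$ and $K$.

A \emph{face of level $j$} is a closed face $F\subset H$, of any dimension from $0$ to $n$, of the cubical grid with vertices $l_j\Z^n$. We write $l(F)=l_j$. Its \emph{children} are the $K^{\dim F}$ faces of level $j+1$ which lie in $F$ and have the same dimension.

A coordinate of $z\in H$ is \emph{frozen at level $j$} if its distance from $l_j\Z$ is less than $l_j/8$. We denote by $F_j(z)$ the face of level $j$ obtained by rounding the frozen coordinates to $l_j\Z$ and letting each of the other coordinates range over its interval of the grid.

\begin{lemma}\label{lem:model}
Fix $j$. Suppose that, for each face $F$ of level $j$ and dimension $\nu\geq1$, the children $F'$ of $F$ carry numbers $\beta(F')\geq0$ with $\sum\beta(F')^\nu\leq16^{-\nu}$. Put $\beta=1$ on vertices. Then there is a time dependent vector field $X_j$ on $H$, tangent to all faces of level $j$, with $|\nabla^aX_j|\leq C_al_j^{1-a}$ for all $a\geq0$, whose time one map $\hat\Psi_j$ has the following properties. For $z\in H$, let $F=F_j(z)$ and $F'=F_{j+1}(\hat\Psi_j(z))$. Then:
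\begin{enumerate}
\item $F'\subseteq F$;
\item if $\dim F'=\dim F$, then $\hat\Psi_j$ is affine near $z$ and $K\beta(F')\,|\nabla\hat\Psi_j(z)|\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling we may assume $j=0$. Put $\sigma=1/(32K)$. We construct $\hat\Psi_0$ as a composition $\Theta_2\circ\Theta_1$ of two time one maps.

Let $\eta$ be a diffeomorphism of $\R$ which commutes with integer translations, with $\eta(t)=t/(4K)$ for $|t|\leq1/8$ and $\eta(t)=t$ on $[1/4,3/4]$. The map $\Theta_1$ applies $\eta$ to each coordinate. The linear isotopy from the identity to $\Theta_1$ preserves all faces.

Now consider a face of dimension $\nu\geq1$, say $F=[0,1]^\nu\times\{0\}$. Let $b(F')$ be the least power of $2$ which is at least $\max\{\beta(F'),1/(16K)\}$. Then
\[\sum_{F'}(4b(F'))^\nu\leq8^\nu(16^{-\nu}+16^{-\nu})\leq1.\]
Hence cubes of sides $2b(F')$ can be placed in $[1/4,3/4]^\nu$ with disjoint interiors. To see this, place them as dyadic subcubes in order of decreasing size. If $\nu=1$ we place them instead in the order of the children. Let $B_{F'}$ be the concentric closed cubes of sides $b(F')$. Let $F'^\circ$ be the closed cube concentric with $F'$ of side $3/(4K)$, which consists of the points of $F'$ at distance at least $4\sigma$ from its boundary.

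Both $\{B_{F'}\}$ and $\{F'^\circ\}$ are families of pairwise disjoint cubes in $(3\sigma,1-3\sigma)^\nu$. Shrink the cubes of the first family, move their centers without collisions, and expand them to the cubes of the second family. By isotopy extension we obtain a time dependent vector field, compactly supported in $(3\sigma,1-3\sigma)^\nu$, whose time one map agrees near each $B_{F'}$ with the map $B_{F'}\to F'^\circ$ composed of a dilation and a translation. There are finitely many possible lists $(b(F'))$, and we fix one field for each list.

Extend this field to $\R^n$, parallel to $F$, by multiplying it with a fixed function of the last $n-\nu$ coordinates which equals $1$ on $[-\sigma,\sigma]^{n-\nu}$ and is supported in $(-2\sigma,2\sigma)^{n-\nu}$. The fields of distinct faces have disjoint supports. Indeed, on the support each coordinate is either within $2\sigma$ of $\Z$ or farther than $3\sigma$ from $\Z$, and this determines the face. Let $\Theta_2$ be the time one map of their sum. The $i$-th component of the sum vanishes wherever $z_i$ is within $3\sigma$ of $\Z$, so it is tangent to all faces. Running the two isotopies one after the other gives $X_0$. The bounds on its derivatives hold because only finitely many models occur.

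A coordinate which is frozen at level $0$ is brought by $\Theta_1$ within $\sigma$ of the same integer, and is not changed by $\Theta_2$. So it is frozen at level $1$, with the same rounding. The other coordinates stay in their unit intervals. This proves (1).

If $\dim F'=\dim F=\nu\geq1$, then $\hat\Psi_0(z)\in F'^\circ\times(-\sigma,\sigma)^{n-\nu}$. This set is the image of $B_{F'}\times(-1/8,1/8)^{n-\nu}$. Near the latter set $\hat\Psi_0$ is affine and diagonal, with entries $3/(4Kb(F'))$ and $1/(4K)$. If $\nu=0$, then near $z$ it is a dilation by $1/(4K)$. This proves (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:spread}}
Let $x_0=-e_n\in\de D$ and $\br z=|z+e_n|$. The inversion $\iota(z)=x_0+2(z+e_n)/\br z^2$ is a diffeomorphism from $H$ to $D\setminus\{x_0\}$. It satisfies
\[|\iota(z)-\iota(z')|=\frac{2|z-z'|}{\br z\br{z'}},\qquad|\iota(z)-x_0|=\frac2{\br z},\]
and for $a\geq1$ we have $|\nabla^a\iota(z)|\leq C_a\br z^{-1-a}$ and $|\nabla^a\iota^{-1}(\iota(z))|\leq C_a\br z^{1+a}$.

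\smallskip
\emph{Step 1: the construction.} Put $\gamma=1/(20\sqrt n)$, $\tilde h(z)=h(\iota(z))\br z^2$ and
\[E_j=\{z\in H\,|\,\tilde h(z)\leq l_j\leq\gamma\br z\}.\]
On $E_j$ we have $1\le\br z\leq\gamma T$. So $E_j$ is compact, and it is empty unless $1/T\leq l_j\leq T$. The number $J$ of such levels is at most $1+2\log T/\log K$.

We call a level $j$ \emph{relevant} for $w\in H$ if
\begin{equation}\label{eq:relevant}
\tilde h(w)/K\leq l_j\leq2\gamma\br w.
\end{equation}
This holds whenever $|w-w'|\leq10\sqrt n\,l_j$ for some $w'\in E_j$. Indeed, in that case $\frac12\leq\br w/\br{w'}\leq\frac32$, and the Lipschitz property of $h$ gives $\tilde h(w)\leq\frac94l_j+30\sqrt n\,l_j\leq Kl_j$.

A face of level $j$ is \emph{active} if its distance from $E_j$ is at most $3\sqrt n\,l_j$. We define weights by descending induction on the level. If $F$ is not active, $R(F)=0$. If $F$ is active, with $\nu=\max\{1,\dim F\}$, then
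\begin{equation}\label{eq:R}
R(F)=1+16\Big(\sum_{F'}R(F')^\nu\Big)^{1/\nu},
\end{equation}
where the sum is over the faces of level $j+1$, of all dimensions, contained in $F$. There are at most $(3K)^\nu$ of them.

Apply Lemma \ref{lem:model} with $\beta(F')=R(F')/R(F)$ for the children of an active face $F$ of positive dimension, and with $\beta(F')=0$ for the children of an inactive one. Choose $\chi_j$ equal to $1$ within distance $3\sqrt n\,l_j$ of $E_j$, vanishing beyond distance $4\sqrt n\,l_j$, and with $|\nabla^a\chi_j|\leq C_al_j^{-a}$. Let $\Psi_j$ be the time one map of $\chi_jX_j$. It preserves each face of level $j$, and
\begin{equation}\label{eq:Psi}
|\nabla^a\Psi_j^{\pm1}|\leq C_al_j^{1-a}\qquad(a\geq1).
\end{equation}
Define
\[\Psi=\cdots\circ\Psi_{j+1}\circ\Psi_j\circ\cdots,\qquad\Phi=\iota\circ\Psi\circ\iota^{-1}.\]
At most $J$ factors differ from the identity, and they come from compactly supported fields. So $\Phi$, extended by the identity at $x_0$, is a diffeomorphism of $D$ isotopic to the identity.

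\smallskip
\emph{Step 2: the orbit of a point.} Let $x=\iota(z)$ and $w=\Psi(z)$. Let $z_j$ be the image of $z$ under the factors of level less than $j$, so that $z_{j+1}=\Psi_j(z_j)$. Since $\Psi_i$ moves points by at most $\sqrt n\,l_i$, we have $|w-z_j|\leq2\sqrt n\,l_j$. Hence $\Psi_j$ is the identity near $z_j$ unless $j$ is relevant for $w$.

Suppose first that no level is relevant. Then $\Phi$ is the identity near $x$, and $\tilde h(w)>2\gamma\br w$. This means $h(x)>\gamma|x-x_0|$, so $h(x_0)\leq Ch(x)$. Therefore
\begin{equation}\label{eq:easy}
|\nabla^a(g\circ\Phi)(x)|\leq C_a\,h(x_0)^{-a}\qquad(a\leq m).
\end{equation}

Otherwise the relevant levels form an interval $j_0\leq j\leq j_1$, and
\begin{equation}\label{eq:ends}
2\gamma\br w/K<l_{j_0}\leq2\gamma\br w,\qquad l_{j_1+1}<\tilde h(w),\qquad|z-w|\leq\br w/5.
\end{equation}
In particular $\br z$ and $\br w$ are always comparable, so \eqref{eq:Psi} gives $|\nabla\Phi^{-1}|\leq C^{J+1}\leq T^A$.

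For $j_0<j<j_1$ we have $w\in E_j$. Thus $\chi_j=1$ on every cube of level $j$ containing $z_j$. It follows that $\Psi_j=\hat\Psi_j$ near $z_j$ and that the face $F_j=F_j(z_j)$ is active. By Lemma \ref{lem:model} these faces are nested, so their dimension drops at most $n$ times.

Put $R_j=R(F_j)$ for $j_0<j<j_1$, put $R_j=1$ for $j\geq j_1$, and put $R_{j_0}=R_{j_0+1}$. By \eqref{eq:R} we have $R_j\geq R_{j+1}\geq1$. So the numbers $\rho_j=l_j/R_j$ satisfy $\rho_j\leq l_j$ and $\rho_j\leq K\rho_{j+1}$.

\smallskip
\emph{Step 3: the derivatives.} For a function $G$ write $[G]_{y,\rho}=\max_{a\leq m}\rho^a|\nabla^aG(y)|$. By the chain rule, if a map $\psi$ satisfies $\rho^a|\nabla^a\psi(y)|\leq C_a\rho'$ for $1\leq a\leq m$, then
\begin{equation}\label{eq:chain}
[G\circ\psi]_{y,\rho}\leq C_m[G]_{\psi(y),\rho'}.
\end{equation}
If $\psi$ is affine near $y$ and $\rho|\nabla\psi|\leq\rho'$, then \eqref{eq:chain} holds with constant $1$.

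We start from $[g]_{\iota(w),h(\iota(w))}\leq1$ and apply \eqref{eq:chain} successively to the following maps:
\begin{itemize}
\item $\iota$ at $w$, with $(\rho,\rho')=(\rho_{j_1+1},h(\iota(w)))$;
\item $\Psi_j$ at $z_j$, with $(\rho,\rho')=(\rho_j,\rho_{j+1})$, for $j=j_1,j_1-1,\dots,j_0$;
\item $\iota^{-1}$ at $x$, with $(\rho,\rho')=(\rho_{j_0}\br z^{-2},\rho_{j_0})$.
\end{itemize}
The hypothesis of \eqref{eq:chain} holds by \eqref{eq:Psi} and \eqref{eq:ends}. Moreover, if $j_0<j<j_1-1$ and $\dim F_{j+1}=\dim F_j$, then by Lemma \ref{lem:model} the map $\Psi_j$ is affine near $z_j$ and
\[|\nabla\Psi_j(z_j)|\leq\frac{R_j}{KR_{j+1}}=\frac{\rho_{j+1}}{\rho_j}.\]
So the constant is $1$ in all but at most $n+5$ of the applications. Since $\br z^2/\rho_{j_0}\leq CR_{j_0}\br w$, we obtain
\begin{equation}\label{eq:hard}
|\nabla^a(g\circ\Phi)(x)|\leq C_m\big(R_{j_0}\br w\big)^a\qquad(a\leq m).
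\end{equation}

For a face $F$ put $\br F=\min_{y\in F}\br y$. Let $\mathcal F$ be the family of faces with
\[1/T\leq l(F)\leq T,\qquad l(F)\leq\br F\leq K^2l(F)/\gamma.\]
It does not depend on $h$ and has at most $CJ$ elements. If $R_{j_0}>1$, then $R_{j_0}=R(F)$ for $F=F_{j_0+1}$. By \eqref{eq:ends}, this face belongs to $\mathcal F$ and $\br w\leq Cl(F)$. If $R_{j_0}=1$, we use instead that $h(x_0)\leq h(\iota(w))+2/\br w\leq C/\br w$, by \eqref{eq:relevant}. Together with \eqref{eq:easy} and \eqref{eq:hard}, this proves
\begin{equation}\label{eq:total}
\|g\circ\Phi\|_{C^m}\leq C_m\Big(\frac1{h(x_0)}+\sum_{F\in\mathcal F}l(F)R(F)\Big)^m.
\end{equation}

\smallskip
\emph{Step 4: the expected weights.} If a face $F$ of level $j$ is active, then $j$ is relevant for every point of $F$. Using a fixed point of $F$, we get
\[\PP\{F\text{ is active}\}^{1/n}\leq K\lambda\,l_j\br F^{-2}.\]
Let $\|\cdot\|_n$ be the $L^n$ norm on the probability space. Since $\nu\leq n$, Minkowski's inequality applied to \eqref{eq:R} gives
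\[\|R(F)\|_n\leq K\lambda\,l_j\br F^{-2}+16\cdot3K\max_{F'}\|R(F')\|_n.\]
Let $u_j$ be the supremum of $\|R(F)\|_n\br F^2/l_j$ over the faces of level $j$. As $\br{F'}\geq\br F$ for $F'\subseteq F$, we get $u_j\leq K\lambda+48u_{j+1}$, and so $u_j\leq49^JK\lambda$ for all $j$. Note that the base $49$ does not depend on $K$.

The sum in \eqref{eq:total} therefore has expectation at most $CJ49^J\lambda\leq C98^J\lambda$. Choose $K$ with $2\log98\leq\e\log K$. Then the expectation is at most $C\lambda T^\e$. By Markov's inequality, and since $\PP\{h(x_0)\leq1/(4\lambda)\}\leq1/4$, the bracket in \eqref{eq:total} is at most $C\lambda T^\e$ with probability at least $1/2$. Neither this event nor $\Phi$ depends on $m$ or $g$. \qed

\section{Polynomial approximation of singularities}
\subsection{Proof of Theorem \ref{thm:main}}
We use the notation of Section \ref{sec:qt} and prove the theorem with $2\e$ in place of $\e$. By Lemma \ref{lem:scale} and \eqref{eq:prob}, Proposition \ref{prop:spread} applies to $h_q$ with $\lambda=C\kappa^\theta$ and $T=C\kappa$. Fix $q\in\mathcal B$ for which its conclusion holds, let $\Phi$ be the resulting diffeomorphism, and write $h=h_q$.

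We first smooth $f+q$ at the scale $h$. For $0<\eta\leq1/2$ take a Whitney partition of unity $\{\psi_i\}$ on $D$ adapted to $\eta h$. That is, $\psi_i$ is supported in the ball of center $x_i\in D$ and radius $\eta h(x_i)$, the overlap of these balls is bounded, and $|\nabla^a\psi_i|\leq C_a(\eta h)^{-a}$, with constants independent of $\eta$. Let $g=\sum\psi_ig_i$, where $g_i$ is the Taylor polynomial of order $\ell-1$ of $f+q$ at $x_i$. Since $g-f-q=\sum\psi_i(g_i-f-q)$, Taylor's formula gives
\[|\de^\alpha(g-f-q)|\leq C\kappa\delta(\eta h)^{\ell-|\alpha|}\qquad(|\alpha|\leq r+1).\]
Fix $\eta$ so small that the right hand side is at most $\frac12\kappa\delta(h/2)^{\ell-|\alpha|}$. By Lemma \ref{lem:scale}, every map $u$ with
\begin{equation}\label{eq:goal}
\|u-g\|_{C^{r+1}}\leq\tfrac12\kappa\delta(2T)^{-\ell}
\end{equation}
is rigidly isotopic to $f$. Moreover $|\nabla^ag|\leq C_a\kappa\delta\,h^{-a}$ for all $a$.

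Put $\mu=\kappa^{\theta+\e}$. Proposition \ref{prop:spread}, applied to the components of $g$ and to the coordinate functions, gives for every $m$
\[\|g\circ\Phi\|_{C^m}\leq C_m\kappa\delta\,\mu^m,\qquad\|\Phi\|_{C^m}\leq C_m\mu^m.\]
Below, $\kappa^{O(1)}$ denotes a power of $\kappa$ whose exponent depends only on $W,s,\e$. Such powers absorb constants, because $\kappa\geq2$. In this notation $\|\Phi^{-1}\|_{C^{r+2}}\leq\kappa^{O(1)}$ and $\|g\|_{C^{r+2}}\leq\kappa^{O(1)}\delta$.

Since $\Phi$ preserves $\de D$, there is a smooth function $v$ on $D$ with
\begin{equation}\label{eq:v}
|\Phi|^2+(1-|x|^2)v=1.
\end{equation}
Hadamard's lemma gives $\|v\|_{C^m}\leq C_m\mu^{m+1}$, and the Lipschitz bound on $\Phi^{-1}$ gives $v\geq\kappa^{-O(1)}$.

By Theorem \ref{thm:bbl} there are polynomial maps $p,P,V$ of degree at most $d=\lceil C'\kappa^\e\mu\rceil$ such that
\[\omega:=\frac{\|p-g\circ\Phi\|_{C^{r+1}}}{\kappa\delta}+\|P-\Phi\|_{C^{r+1}}+\|V-v\|_{C^{r+1}}\leq C_m\,\mu^{r+2}(\mu/d)^{m-r-1}.\]
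Choosing first $m$ and then $C'$ large, we can make $\omega$ smaller than any prescribed negative power of $\kappa$. Define
\[Q=|P|^2+(1-|x|^2)V,\qquad\f=P/\sqrt Q.\]
By \eqref{eq:v}, $Q$ is close to $1$ and $\|\f-\Phi\|_{C^{r+1}}\leq\kappa^{O(1)}\omega$. Also $V>0$ and $1-|\f|^2=(1-|x|^2)V/Q$. So $\f$ maps $\de D$ into $\de D$ and the interior into the interior.

The derivative of $\Phi^{-1}\circ\f$ differs from the identity by at most $\kappa^{O(1)}\omega<1/2$. Hence $\f$ is an injective local diffeomorphism. It is onto, because the image of $\mathrm{int}(D)$ is open and closed in $\mathrm{int}(D)$. The same argument applies along the segment from $(P,V)$ to $(\Phi,v)$. So $\f$ is isotopic to $\Phi$, and hence to the identity.

Finally, $\|\f^{-1}\|_{C^{r+1}}\leq\kappa^{O(1)}$ and
\[p\circ\f^{-1}-g=\big((p-g\circ\Phi)+(g\circ\Phi-g\circ\f)\big)\circ\f^{-1}.\]
The $C^{r+1}$ norm of this difference is at most $\kappa^{O(1)}\omega\delta$. Thus $u=p\circ\f^{-1}$ satisfies \eqref{eq:goal}, which proves the main statement.

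It follows that $Z_W(f)$ is isotopic to
\[\f^{-1}(Z_W(u))=\{x\in D\,|\,j^r(p\circ\f^{-1})(\f(x))\in W\}.\]
If $W$ is intrinsic this set is $Z_W(p)$, which gives (1). In general $j^r(p\circ\f^{-1})(\f(x))$ is a fixed semialgebraic function of $j^r(p,P,Q)(x)$. So the set is the preimage in $D$, under $j^r(p,P,Q)$, of a semialgebraic set depending only on $W$. This gives (2). \qed

\subsection{Proof of Corollary \ref{cor:count}}
Let $\Omega$ be the set of triples $(p,P,Q)$ of degree at most $d$ such that $\f=P/\sqrt Q$ is an algebraic diffeomorphism of $D$ and $p\circ\f^{-1}\notin\Delta_W$. It lies in a space of dimension $O(d^n)$, and it is defined by a formula with $O(1)$ quantifiers and $O(1)$ polynomials of degree $O(d)$. By Lemma \ref{lem:count} it has at most $(2d)^{Cd^n}$ components. The rigid isotopy class of $p\circ\f^{-1}$ is constant on each of them. Now take $d$ from Theorem \ref{thm:main}, applied with $\e/(2n)$. \qed

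\subsection{Proof of Theorem \ref{thm:betti}}\label{sec:betti}
By Theorem \ref{thm:bbl} there is a polynomial map $p$ of degree at most $C\kappa^{1/s}$ such that, for every $x\in D$, the Taylor polynomial $q_x\in\mathcal P$ of order $r$ of $p-f$ at $x$ lies in the interior of $\mathcal B$. Consider
\[X=\{(x,q)\in D\times\mathcal B\,|\,j^r(f+q)(x)\in W\},\qquad Y=\{(x,q)\in X\,|\,q=q_x\}.\]
Then $Y$ is homeomorphic to $Z_W(p)$. Since $f+q\notin\Delta_W$ for $|q|<\delta$, Thom's Isotopy Lemma identifies $X$ with $Z_W(f)\times\mathcal B$ over $\mathcal B$. By \eqref{eq:basu}, it is enough to show that the restriction $H^*(X)\to H^*(Y)$ is injective.

Let $u\in H^M(X,X\setminus Y)$ be the pullback of the generator of $H^M(\mathcal P,\mathcal P\setminus\{0\})$ under $(x,q)\mapsto q-q_x$. The homotopy $q-tq_x$ shows that $u$ restricts to the class $u'\in H^M(X,Z_W(f)\times\de\mathcal B)$ pulled back from the generator of $H^M(\mathcal B,\de\mathcal B)$. Suppose that $a\in H^*(X)$ vanishes on $Y$. As $Y$ is a compact polyhedron, $a$ vanishes on an open neighborhood $U$ of $Y$. Then $a\smile u$ comes from $H^*(X,U\cup(X\setminus Y))=0$. So $a\smile u'=0$, and $a=0$ by the K\"unneth formula.

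For sharpness we use the example of \cite{LS}. Fix a smooth function $\psi$ on $\R^n$, equal to $1$ outside the unit ball, whose zero set is regular and is a sphere. Choose $cm^n$ disjoint balls of radius $1/m$ and centers $z_i$ in $\mathrm{int}(D)$. Let $f_m(x)=\psi(m(x-z_i))$ on these balls and $f_m=1$ elsewhere. Then $|f_m|+|\nabla f_m|\geq c$ and $f_m=1$ on $\de D$. So for $W=\R^n\times\{0\}$ we have $\kappa_W^{(s)}(f_m)\leq Cm^s$, while $b(Z_W(f_m))\geq cm^n$. \qed

\section{What is the optimal exponent?}
If $\theta_-(n,s)=1/s$, then Theorem \ref{thm:lower} follows from \eqref{eq:basu} and the example in Section \ref{sec:betti}. Otherwise $(n-s)(s-1)>4s$, which forces $n\geq10$. We assume $n\geq10$ from now on.

\subsection{Whitehead torsion}
We use the following classical facts; see \cite{Milnor}. On a compact connected manifold $X$ of dimension at least $5$, every element of $\mathrm{Wh}(\pi_1X)$ is the torsion of an $h$-cobordism which is a product along $\de X$. This product structure extends to the whole cobordism if the torsion is zero. Torsion is additive under stacking and under gluing.

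If $\rho$ is a unitary representation of the fundamental group of a finite connected complex $Z$ with $H_*(Z;\rho)=0$, we write $\mathcal R(Z,\rho)$ for the logarithm of the absolute value of the Reidemeister torsion. If $Z_0\to Z$ is a homotopy equivalence with Whitehead torsion $\tau$, then
\begin{equation}\label{eq:Rt}
\mathcal R(Z,\rho)=\mathcal R(Z_0,\rho)+\log|\det\rho(\tau)|.
\end{equation}
Homeomorphisms of compact polyhedra are simple homotopy equivalences \cite{Chapman}.

\begin{lemma}\label{lem:types}
Let $S=\{\sigma_1\leq0,\dots,\sigma_a\leq0\}\subset\R^k$, where the $\sigma_i$ are polynomials, and let $W=\R^n\times S$. The sets $Z_W(p)$ with $\deg(p)\leq d$ have at most $(2d)^{Cd^n}$ simple homotopy types.
\end{lemma}
\begin{proof}
The function $\sigma=\sum\max\{\sigma_i,0\}^3$ is semialgebraic and of class $C^2$, and its zero set is $S$. A continuous semialgebraic function on $D$ is linear on the simplices of some semialgebraic triangulation \cite[Chapter 4]{Coste}. So for small $\eta>0$ the set $D\cap\{\sigma\circ p\leq\eta\}$ is a regular neighborhood of $Z_W(p)$, and collapses onto it. By the semialgebraic Sard theorem, every small $\eta>0$ is a regular value of $\sigma\circ p$ on $D$ and on $\de D$. The pairs $(p,\eta)$ with this last property form an open set, which has at most $(2d)^{Cd^n}$ components by Lemma \ref{lem:count}. On each component the topological type of $D\cap\{\sigma\circ p\leq\eta\}$ is constant.
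\end{proof}

The next lemma is a form of the classical fact that $h$-cobordant manifolds of high dimension become diffeomorphic after multiplication by a circle.

\begin{lemma}\label{lem:periodic}
Let $X\subset\R^{n-1}$ be a compact connected smooth domain and let $\tau\in\mathrm{Wh}(\pi_1X)$. There is a smooth function $\Theta(z,t)$ on $\R^{n-1}\times\R$ without critical points such that:
\begin{enumerate}
\item $\Theta-t$ is $1$-periodic in $t$ and is supported in $\mathrm{int}(X)\times\R$;
\item for $t_0\leq-1$, the set $\{z\in X,\ t\geq t_0,\ \Theta\leq0\}$ is an $h$-cobordism on $X\times\{t_0\}$ with torsion $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stack on $X$ an $h$-cobordism $U$ with torsion $\tau$, followed by one, $U'$, with torsion $-\tau$. Their union is a product, and we identify it with $X\times[-1/2,1/2]$. We may assume that $X'=U\cap U'$ coincides with $X\times\{0\}$ near $\de X\times\R$. The region between $X'$ and its translate $X'+(0,1)$ is the union of $U'$ and a translate of $U$. Its torsion is zero, so it is a product. Hence it carries a function without critical points which equals $0$ on $X'$, equals $1$ on the translate, and equals $t$ near $\de X\times\R$. By the uniqueness of collars we can choose this function so that its extension by the rule $\Theta(z,t+1)=\Theta(z,t)+1$ is smooth. Put $\Theta=t$ for $z\notin X$.
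\end{proof}

\subsection{A group with many independent torsions}
Consider the torsion version of Baumslag's metabelian group \cite{Baumslag}:
\[G=\langle\,\mathsf a,\mathsf s,\mathsf t\mid\mathsf a^5=[\mathsf a,\mathsf a^{\mathsf t}]=[\mathsf s,\mathsf t]=1,\ \mathsf a^{\mathsf s}=\mathsf a\mathsf a^{\mathsf t}\,\rangle.\]
In $G$ the conjugates $\mathsf a^{\mathsf t^i}$ commute with each other. By Kassabov and Riley \cite[Theorem 1.2]{KR}, every word of length $L$ which represents the identity has area $O(L^4)$.

Let $L\geq5$ be a power of $5$, and let $A=\mathbb F_5[x]/(x^2+x+1)^L$. In $A$ we have $x^{2L}+x^L+1=0$, hence $x^{3L}=1$ and $(1+x)^{3L}=-1$. So the group $U\subset A^\times$ generated by $x$ and $1+x$ contains $-1$, has order at most $18L^2$, and has exponent dividing $6L$. Let $\Gamma=A\rtimes U$. There is a homomorphism $G\to\Gamma$ which sends $\mathsf a$ to $1\in A$, and under which conjugation by $\mathsf t$ and by $\mathsf s$ becomes multiplication by $x$ and by $1+x$.

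Each $v=\sum_{i<2L}v_ix^i\in A$ is the image of $g_v=\prod_i(\mathsf a^{v_i})^{\mathsf t^i}\in G$. This element has length $O(L)$ and satisfies $g_v^5=1$. Therefore
\[\tau_v=g_v+g_v^{-1}-1\]
is a unit of $\Z[G]$, with inverse $g_v^2+g_v^{-2}-1$. For a character $\chi$ of the additive group $A$, let $\rho_\chi$ be the induced unitary representation of $\Gamma$, regarded also as a representation of $G$.

\begin{lemma}\label{lem:indep}
There are $2^L$ elements $v\in A$ for which the functions $\chi\mapsto\log|\det\rho_\chi(\tau_v)|$ are linearly independent.
\end{lemma}
\begin{proof}
Every fifth root of unity $\zeta$ satisfies $\log|\zeta+\bar\zeta-1|=c_0\,\mathrm{Re}(\zeta^2-\zeta)$, with $c_0=\frac4{\sqrt5}\log\frac{1+\sqrt5}2$. The eigenvalues of $\rho_\chi(g_v)$ are the numbers $\chi(uv)$, $u\in U$. Since $-1\in U$, we get
\[\log|\det\rho_\chi(\tau_v)|=c_0\sum_{u\in U}\big(\chi(2uv)-\chi(uv)\big).\]
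This is the Fourier transform of a function on $A$ supported in $Uv\cup2Uv$. If $v\neq0$ these two orbits are disjoint, because $uv=2v$ would imply $v=u^{6L}v=2^{6L}v=-v$. So the function is not zero. The sets $Uv\cup2Uv$ partition $A\setminus\{0\}$ into at least $(25^L-1)/(36L^2)\geq2^L$ classes. We take the elements $v$ from distinct classes.
\end{proof}

By a theorem of Stallings (see \cite{DR}), every finite $2$-complex is homotopy equivalent to a polyhedron in $\R^4$. So there is a compact connected smooth domain $N\subset\R^4$ with $\pi_1N=G$. Let $Y\subset\R^{n-5}$ be a compact smooth domain diffeomorphic to the product of a circle and a ball. By Seifert's approximation theorem \cite{Seifert}, we may assume that each of $N$ and $Y$ is defined by one polynomial inequality. Fix a Lipschitz map from the presentation complex of $G$ to $\mathrm{int}(N)$ which induces the identification of fundamental groups. After dilating $N$, its image has distance at least $3$ from $\de N$.

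\begin{lemma}\label{lem:block}
For every $v\in A$ there is a smooth function $\Theta_v(\xi,y,t)$ on $\R^4\times\R^{n-5}\times\R$ with the following properties, where $C$ does not depend on $L$ or $v$.
\begin{enumerate}
\item $\Theta_v-t$ is supported where $\xi\in N$, $\mathrm{dist}(\xi,\de N)\geq1$ and $|y|<1$.
\item $|\Theta_v-t|\leq C$, $\ \|\Theta_v-t\|_{C^s}\leq L^C$ and $|\nabla\Theta_v|\geq L^{-C}$.
\item For $t_0\leq-1$, the set $\{\xi\in N,\ |y|\leq1,\ t\geq t_0,\ \Theta_v\leq0\}$ is an $h$-cobordism on its bottom face $\{t=t_0\}$, with torsion $\tau_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be the complex obtained by attaching a disk to a circle by a map of degree $5$. Since $n-5\geq5$, we can realize $\Pi$ as a polyhedron in the open unit ball of $\R^{n-5}$. Fix a neighborhood $O$ of $\Pi$ in that ball, with a Lipschitz retraction onto $\Pi$. Fix also a smooth regular neighborhood $X\subset\{|\xi|<1\}\times O$ of $\{0\}\times\Pi$. Let $\Theta$ be given by Lemma \ref{lem:periodic} for $X$ and the unit $g+g^{-1}-1$, where $g$ is the standard generator of $\pi_1\Pi=\Z/5$. None of these choices depends on $L$ or $v$.

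The word $g_v^5$ bounds a van Kampen diagram with $O(L^4)$ cells and edges. Collapsing them one at a time gives a sequence of $O(L^4)$ loops of length $O(L^4)$, in which consecutive loops differ by a relator or by a backtrack. This null-homotopy can be parametrized with Lipschitz constant $L^C$. We obtain an $L^C$-Lipschitz map $\Pi\to N$ sending $g$ to $g_v$. Compose it with the retraction and mollify at scale $L^{-C}$. The result is a smooth map $\phi_v:O\to N$ in the same homotopy class, with $\|\phi_v\|_{C^s}\leq L^{C}$ for a larger $C$, whose image has distance at least $2$ from $\de N$.

Put $\Theta_v(\xi,y,t)=\Theta(\xi-\phi_v(y),y,t)$ for $y\in O$, and $\Theta_v=t$ elsewhere. Then (1) is clear. Property (2) holds because, by periodicity, $\Theta-t$ is bounded with all its derivatives and $|\nabla\Theta|\geq c$. Property (3) holds because the embedding $(\xi,y)\mapsto(\xi+\phi_v(y),y)$ of $X$ sends $g$ to $g_v$, and the cobordism is a product outside its image.
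\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Let
\[S=N\times Y\times[-1,\infty)\times(-\infty,0]\subset\R^{n+1},\]
stratified as a manifold with corners, and let $W=\R^n\times S$. We use coordinates $(x,y,t)\in\R^4\times\R^{n-5}\times\R$. A fixed dilation of $\R^n$ only changes constants, so we may replace $D$ with a disk whose interior contains the closed $1$-neighborhood of $[0,1]^4\times Y\times[-1,0]$.

\smallskip
\emph{The maps.} Let $h>0$ be small and let $m=\lfloor h^{-(s-2)/(s-1)}\rfloor$, so that $mh\to0$ as $h\to0$. Choose a smooth function $\omega:\R\to\R$, with $C^s$ norm bounded independently of $m$, whose zeros are $0,1,\dots,m-1$. We require $\omega$ to be affine of slope $\pm1$ within distance $1/4$ of each zero, and $|\omega|\geq1/4$ elsewhere. Define
\[\xi(x)=\frac1{mh}\big(\omega(mx_1),\dots,\omega(mx_4)\big).\]
Then $\|\xi\|_{C^s}\leq Cm^{s-1}/h\leq Ch^{1-s}$. The set $\xi^{-1}(N)$ has $m^4$ components $N_1,\dots,N_{m^4}$, and near each of them $\xi$ is a similarity of ratio $1/h$.

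Choose $B\geq ch^{-(n-5)}$ disjoint balls of radius $h$, with centers $y_1,\dots,y_B$, inside a fixed compact subset of $\mathrm{int}(Y)$. Let $L$ be the least power of $5$ with $2^L\geq B$, so that $L\leq C\log(1/h)$. Take $v_1,\dots,v_B$ among the elements given by Lemma \ref{lem:indep}.

Given subsets $I_1,\dots,I_{m^4}$ of $\{1,\dots,B\}$, define
\[u(x,y,t)=h\,\Theta_{v_i}\Big(\xi(x),\frac{y-y_i}h,\frac th\Big)\quad\text{if }x\in N_j,\ |y-y_i|<h,\ i\in I_j,\]
and $u=t$ elsewhere. By Lemma \ref{lem:block}, $u$ is smooth and
\[|u-t|\leq Ch,\qquad\|u\|_{C^s(D)}\leq L^Ch^{1-s},\qquad|\nabla u|\geq L^{-C}.\]
Our map is $f=(\xi(x),y,t,u)$.

\smallskip
\emph{The condition number.} Let $\|\tilde f-f\|_{C^1}\leq L^{-C'}$ with $C'$ large, and suppose $\tilde f(z)\in S$. We check that $\tilde f$ is transverse at $z$ to the stratum of $S$ through $\tilde f(z)$. The value of $\xi$ at $z$ is bounded, so $z$ lies where $\xi$ is a similarity of ratio $1/h$. Also $z\in\mathrm{int}(D)$. Since $|u-t|\leq Ch$, at most one of the last two inequalities defining $S$ is an equality at $\tilde f(z)$.

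Suppose that the first component of $\tilde f(z)$ lies in $\de N$, or that the second lies in $\de Y$. Then $u=t$ near $z$. The map $(\xi,y,t)=(\xi,y,u)$ has all singular values at least $1$ at $z$, so its perturbations are local diffeomorphisms, and transversality follows. In the remaining case the stratum is open, or it is cut out by one of the last two coordinates. Then transversality follows from $|\nabla t|=1$ and $|\nabla u|\geq L^{-C}$.

Thus $\mathrm{dist}_{C^1}(f,\Delta_W)\geq L^{-C'}$, and
\begin{equation}\label{eq:kappa}
\kappa^{(s)}_W(f)\leq h^{1-s}\big(\log(1/h)\big)^C.
\end{equation}

\smallskip
\emph{The topology.} The set $Z_W(f)$ has one component over each $N_j\times Y$. By Lemma \ref{lem:block} this component is an $h$-cobordism $Z_{I_j}$ on $N\times Y$, where $Z_I$ has torsion $\prod_{i\in I}\tau_{v_i}$.

Map $\pi_1Z_I=G\times\Z$ to $\Gamma\times\{\pm1\}$, sending the generator of $\Z$ to $-1$, and let $\rho'_\chi$ be the product of $\rho_\chi$ with the sign representation. These representations are acyclic by the K\"unneth formula, since the sign representation is acyclic on the circle. By \eqref{eq:Rt},
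\[\mathcal R(Z_I,\rho'_\chi)=\mathcal R(N\times Y,\rho'_\chi)+\sum_{i\in I}\log|\det\rho_\chi(\tau_{v_i})|.\]
By Lemma \ref{lem:indep}, this function of $\chi$ determines $I$. On the other hand, it is determined by the simple homotopy type of $Z_I$ together with a homomorphism from the fundamental group to $\Gamma\times\{\pm1\}$. As $G\times\Z$ has four generators, there are at most $(2|\Gamma|)^4\leq C^L$ such homomorphisms. So each simple homotopy type occurs for at most $C^L$ subsets $I$.

Allowing for permutations of the components, we conclude that for small $h$ the sets $Z_W(f)$ have at least
\[\frac{(2^BC^{-L})^{m^4}}{(m^4)!}\geq2^{Bm^4/2}\]
simple homotopy types.

\smallskip
\emph{The degree.} Let $d$ be the least integer such that each of these sets is homeomorphic to some $Z_W(p)$ with $\deg(p)\leq d$. It is finite by Theorem \ref{thm:main}. By Lemma \ref{lem:types},
\[Cd^n\log(2d)\geq Bm^4\geq c\,h^{-(n-1)+4/(s-1)}=c\,(h^{1-s})^{n\theta_-(n,s)}.\]
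So one of our maps $f$ requires degree at least $(h^{1-s})^{\theta_-(n,s)}/\log(1/h)$, when $h$ is small. As $h\to0$ these degrees tend to infinity, hence so do the condition numbers, by Theorem \ref{thm:main}. Together with \eqref{eq:kappa} this proves the theorem. \qed

\begin{thebibliography}{Yom85}
\bibitem[BBL02]{BBL} T. Bagby, L. Bos and N. Levenberg. Multivariate simultaneous approximation. \emph{Constr. Approx.} 18 (2002), 569--577.
\bibitem[Bas99]{Basu} S. Basu. On bounding the Betti numbers and computing the Euler characteristic of semi-algebraic sets. \emph{Discrete Comput. Geom.} 22 (1999), 1--18.
\bibitem[BLT25]{BLT} S. Basu, A. Lerario and M. Testa. Thom--Milnor bounds for smooth manifolds. arXiv:2509.14079.
\bibitem[BPR06]{BPR} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in real algebraic geometry}. Second edition, Springer, 2006.
\bibitem[Bau72]{Baumslag} G. Baumslag. A finitely presented metabelian group with a free abelian derived group of infinite rank. \emph{Proc. Amer. Math. Soc.} 35 (1972), 61--62.
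\bibitem[Cha74]{Chapman} T. A. Chapman. Topological invariance of Whitehead torsion. \emph{Amer. J. Math.} 96 (1974), 488--497.
\bibitem[Cos00]{Coste} M. Coste. \emph{An introduction to o-minimal geometry}. Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.
\bibitem[DR93]{DR} A. N. Drani\v{s}nikov and D. Repov\v{s}. Embeddings up to homotopy type in Euclidean space. \emph{Bull. Austral. Math. Soc.} 47 (1993), 145--148.
\bibitem[KR12]{KR} M. Kassabov and T. R. Riley. The Dehn function of Baumslag's metabelian group. \emph{Geom. Dedicata} 158 (2012), 109--119. arXiv:1008.1966.
\bibitem[LS19]{LS2} A. Lerario and M. Stecconi. Maximal and typical topology of real polynomial singularities. arXiv:1906.04444.
\bibitem[LS21]{LS} A. Lerario and M. Stecconi. What is the degree of a smooth hypersurface? \emph{J. Singul.} 23 (2021), 205--235. Statements are numbered as in arXiv:2010.14553.
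\bibitem[LW23]{LW} G. Lim and S. Weinberger. Bounds on Cheeger--Gromov invariants and simplicial complexity of triangulated manifolds. arXiv:2301.08870.
\bibitem[Mat12]{Mather} J. Mather. Notes on topological stability. \emph{Bull. Amer. Math. Soc.} 49 (2012), 475--506.
\bibitem[Mil66]{Milnor} J. Milnor. Whitehead torsion. \emph{Bull. Amer. Math. Soc.} 72 (1966), 358--426.
\bibitem[OK00]{OK} S. Yu. Orevkov and V. M. Kharlamov. Asymptotic growth of the number of classes of real plane algebraic curves when the degree increases. \emph{Zap. Nauchn. Sem. POMI} 266 (2000), 218--233.
\bibitem[Sei36]{Seifert} H. Seifert. Algebraische Approximation von Mannigfaltigkeiten. \emph{Math. Z.} 41 (1936), 1--17.
\bibitem[Val81]{Valiant} L. G. Valiant. Universality considerations in VLSI circuits. \emph{IEEE Trans. Comput.} 30 (1981), 135--140.
\bibitem[Yom83]{Yomdin83} Y. Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264 (1983), 495--515.
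\bibitem[Yom85]{Yomdin85} Y. Yomdin. Global bounds for the Betti numbers of regular fibers of differentiable mappings. \emph{Topology} 24 (1985), 145--152.
\end{thebibliography}
\end{document}
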